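\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\D}{\mathbb{D}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\CC}{\widehat\C}
\newcommand*{\PP}{\mathrm{P}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cU}{\mathcal{U}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cR}{\mathcal{R}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\hP}{\widehat{\mathcal{P}}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{Limits in the Cantor Locus:\\ A Short Proof of Uhre's Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uhre marks quadratic rational maps in the Cantor locus by points $x$ in the dynamical plane of $\omega z+z^2$, where $\omega=e^{2\pi ip/q}$. She determines what happens when $x$ is held fixed and the attracting eigenvalue tends subhorocyclicly to $\omega$. Depending on $x$, either the maps converge to the unique parabolic map marked by $x$, or they diverge in moduli space and their $q$th iterates have a marked rescaled limit.

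We give a short proof of both theorems. Its core is that the marking conjugacies are equicontinuous, even at the parabolic point and its preimages, whether or not the maps degenerate. This follows from Koebe's one-quarter theorem. No estimate on the eigenvalue of a repelling cycle is needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The eigenvalues at the three fixed points determine a quadratic rational map up to M\"obius conjugacy, and Milnor \cite{mil93} used them to identify the moduli space ${\bf rat}_2$ with $\C^2$. Write $\Gamma_{\lambda,\sigma}$ for the class in which one eigenvalue is $\lambda$ and the other two have product $\sigma$. If $\lambda\ne0$, placing the first fixed point at $\infty$ and the critical points at $\pm1$ gives the representative
\begin{equation}\label{normalform}
G_{\lambda,a}(w)=\frac1\lambda\Big(w+a+\frac1w\Big),\qquad a^2=(\lambda-2)^2-\sigma\lambda^2 .
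\end{equation}
We abbreviate $G_T=G_{1,T}$.

For $\lambda\in\D$, or $\lambda$ a root of unity, the \emph{relatedness locus} $\cR^\lambda$ is the set of $\sigma$ for which the fixed point of eigenvalue $\lambda$ is the limit of both critical orbits. The slices with $|\lambda|<1$ make up the \emph{Cantor locus}, the hyperbolic component in which Julia sets are totally disconnected \cite{gold90,mil93,rees90}. For a primitive $q$th root of unity $\omega$, let $\cD^\omega$ be the set of $\sigma$ for which the parabolic point is \emph{degenerate}, with $2q$ attracting directions instead of $q$. Let $M^1$ be the set of $\sigma$ for which $\Gamma_{1,\sigma}$ has connected Julia set.

Petersen \cite{pet99} studied the limit $\lambda\to\omega$ for simply connected basins, and Epstein \cite{eps00} described the rescaled limits of divergent sequences. Building on their work and on the model in \cite{u10}, Uhre \cite{u17} determined the limits of sequences in the Cantor locus that have a fixed \emph{dynamical marking}. Her two main theorems are the subject of this paper.

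Convergence and divergence along pinching paths of more general rational maps are treated in \cite{ct,ht,tan}. The continuity of Julia sets and of invariant curves under perturbation of a parabolic point is treated in \cite{mc00,pz,wang}, where the perturbed maps are assumed to converge. We use none of these results.

\subsection{Summary of results}

We prove Theorems 1 and 2 of \cite{u17} in full. The original proof constructs Petersen's stars in infinitely connected basins and finds the landing points of their wires. It then bounds the eigenvalues there by the Bers inequality, and compares these bounds with Epstein's results on the eigenvalues of $q$-cycles. This decides whether the sequence is bounded, after which the limit is identified by a case analysis.

We go in the opposite order. We first show that the marking conjugacies always have a continuous limit (Lemma \ref{equi}), and then read off boundedness or divergence from that limit. Stars, wires, modulus inequalities and eigenvalues of cycles do not appear, and neither does the Goldberg--Keen model of $\cR^\lambda$.

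Several ideas are borrowed. Taking limits of the conjugacies on the open part of their domain, and proving uniqueness by a pull-back argument, are both from \cite{u17}. Formula \eqref{expansion} is Epstein's computation \cite{eps00}. Proposition \ref{obstruction} is Lemma 2 of \cite{u10}, and our proof follows the sketch given there, with the Snail Lemma in place of the Denjoy--Wolff Theorem. Lemma \ref{equi} adapts the principle behind the landing theorem for periodic rays: an invariant curve whose steps become short can accumulate only at fixed points \cite[\S\S5, 18]{mil06}. The surgery in Section \ref{sec:attr} is of the kind introduced in \cite{dh,shi}.

\section{Statement of results}\label{sec:results}

The definitions in this section are those of \cite[Section 2]{u17}.

\paragraph{The polynomial $\PP$.}
Let $\omega=e^{2\pi ip/q}$ with $(p,q)=1$, and put
\[
\PP(z)=\omega z+z^2=(z-c)^2+v,\qquad c=-\omega/2,\quad v=-\omega^2/4 .
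\]
The involution $\iota(z)=-\omega-z$ satisfies $\PP\circ\iota=\PP$. Let $A$ be the parabolic basin of $0$, let $Z=\bigcup_{\ell\ge0}\PP^{-\ell}(0)$, and let $\cA=A\cup Z$. The periodic components $B^j$ of $A$, $j\in\Z/q\Z$, are numbered so that $c\in B^0$ and $\PP(B^j)=B^{j+p}$.

Normalize the Fatou coordinate $\phi:A\to\C$ by $\phi\circ\PP=\phi+1/q$ and $\phi(c)=0$. For $t\geq0$, let $\cP_t^j\subset B^j$ be the attracting petal that $\phi$ maps conformally onto $\{\Re\zeta>t\}$. Put
\[
\cP_t=\bigcup_j\cP^j_t,\qquad \hP_t=\cP_t\cup\{0\},\qquad
\cA^*=\cA\setminus(\hP_{1/q}\cup\{v\}).
\]
For $x\in\cA^*$, let $n\ge0$ be least with $\PP^n(x)\in\hP_0$. For $0<m\le\infty$, set
\[
\cU=\PP^{-n}(\hP_0),\qquad
\cU_m=\{z\in\cU:\ z\in Z\text{ or }|\Im\phi(z)|<m/2\}.
\]

\subsection{Dynamical markings}

For $\lambda\in\D$ off the ray $-\omega\cdot[0,1)$, put $L=q\operatorname{Log}(\lambda\bar\omega)$ and
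\[
m(\lambda)=\frac{2\pi|\Re L|}{q|L|^2}.
\]
Put also $m(\omega)=\infty$. A sequence $\lambda_k\to\omega$ in $\D$ converges \emph{subhorocyclicly} if $\Im(\bar\omega\lambda_k)=o\big(\sqrt{1-|\lambda_k|^2}\big)$. This says that $(\Im L_k)^2=o(|\Re L_k|)$, or equivalently that $m(\lambda_k)\to\infty$.

\begin{definition}\label{def}
Let $\lambda$ be as above or equal to $\omega$, and let $\sigma\in\cR^\lambda$ and $g\in\Gamma_{\lambda,\sigma}$. We say that $x\in\cA^*$ \emph{marks} $g$ (and $\sigma$) rel $\PP$ if $x\in\cU_{m(\lambda)}$ and there is a homeomorphism $\psi$ of $\cU_{m(\lambda)}$ onto a subset of $\CC$, holomorphic in the interior, such that $\psi\circ\PP=g\circ\psi$ and the critical values of $g$ are $\psi(v)$ and $\psi(x)$. We call $\psi$ a \emph{marker}.
\end{definition}

The point $\psi(0)$ is the limit of a critical orbit, so it is the fixed point of eigenvalue $\lambda$. After a M\"obius conjugacy we therefore have $g=G_{\lambda,a}$ and
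\begin{equation}\label{norm}
\psi\circ\PP=g\circ\psi,\qquad \psi(0)=\infty,\qquad \psi(v)=g(1),\qquad \psi(x)=g(-1).
\end{equation}
From now on all markers are normalized in this way.

A sequence $\sigma_k\in\cR^{\lambda_k}$ is \emph{$x$-horizontal} if every term is marked by $x$. In \cite{u17} the parameter in $\cR^\lambda$ marked by $x$ is denoted $\Phi_x(\lambda)$, and the theorems are stated for $\sigma_k=\Phi_x(\lambda_k)$. We treat every $x$-horizontal sequence, so we need no properties of $\Phi_x$.

\subsection{Main result 1: Convergence}

Let $q\ge2$. The set $\overline A\setminus\{0\}$ has $q$ components $S^j\supset B^j$. For $j\ne0$, the polynomial $\PP$ maps $S^j$ homeomorphically onto $S^{j+p}$.

\begin{theorem}[Uhre]\label{thm1}
Let $x\in\cA^*\setminus S^p$. Exactly one $\sigma\in\cR^\omega$ is marked by $x$, and $\sigma\notin\cD^\omega$. If $\lambda_k\to\omega$ subhorocyclicly, then every $x$-horizontal sequence $\sigma_k\in\cR^{\lambda_k}$ converges to $\sigma$.
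\end{theorem}

\subsection{Main result 2: Divergence and the rescaled limit}

Definition \ref{def} with $\lambda=\omega=1$ and $q=1$ defines markings rel $\PP_1(z)=z+z^2$. Objects belonging to $\PP_1$ carry an index $1$.

The second theorem refers to the standard description of the filled Julia set $\overline A$. There is a homeomorphism $h_1:\overline{B^0}\cap\cA\to\cA_1$ conjugating $\PP^q$ to $\PP_1$. It is conformal on $B^0$, where $\phi_1\circ h_1=\phi$. Each $z\in\cA\setminus\overline{B^0}$ is separated from $B^0$ in $\overline A$ by a unique point $r(z)\in Z\cap\partial B^0$. We put $r(z)=z$ on $\overline{B^0}\cap\cA$, so that $r(z)=0$ exactly when $z\notin S^0$. We extend $h_1$ by $h_1=h_1\circ r$.

\begin{theorem}[Uhre]\label{thm2}
Let $q\geq2$ and $x\in\cA^*\cap S^p$. If $\lambda_k\to\omega$ subhorocyclicly, then every $x$-horizontal sequence $\sigma_k\in\cR^{\lambda_k}$ tends to $\infty$. The representatives normalized by \eqref{norm} satisfy
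\[
G_{\lambda_k,a_k}\to\infty\quad\text{and}\quad G_{\lambda_k,a_k}^q\to G_T\qquad\text{locally uniformly on }\C^*,
\]
where $T\in\C$, and $\sigma=1-T^2\in\cR^1$ is marked rel $\PP_1$ by $h_1(\PP^{q-1}(x))$. Moreover:
\begin{itemize}
\item If $x\in B^p$, then $1$ and $-1$ lie in one component of the parabolic basin of $G_T$, and $\sigma\in\C\setminus M^1=\operatorname{int}\cR^1$.
\item If $x\notin B^p$, then $G_T^\ell(-1)=0$ for some $\ell\ge1$, and $\sigma\in\cR^1\cap M^1$.
\end{itemize}
\end{theorem}

Section \ref{sec:seq} proves compactness of markers. Section \ref{sec:attr} constructs a marked sequence, and is used only for the existence statement in Theorem \ref{thm1}. Section \ref{sec:par} deals with markers of parabolic maps, and Section \ref{sec:proofs} deduces the theorems.

\section{Sequences of marked maps}\label{sec:seq}

\subsection{Compact domains for markers}

Fix $x\in\cA^*$. In this subsection $q=1$ is allowed. Define compact, forward invariant sets
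\begin{gather*}
K_s^0=\{0\}\cup\{z\in\cP_0:\ \Re\phi(z)\ge1/s,\ |\Im\phi(z)|\le s\},\\
K_s=\PP^{-n}(K_s^0),\qquad X_s=\PP^{-n}(\overline{\cP_{1/s}}).
\end{gather*}
Then $K_s\subset X_s\subset\cU$, and the sets $K_s$ exhaust $\cU$. We always take $s>q$, so that $v$ is interior to $K_s^0$. If $x\in A$, we also take $s$ so large that $x$ is interior to $K_s$. We record three elementary properties.

\begin{itemize}
\item[(U1)] We have $x\notin\PP(\cU)$, $\PP(\overline\cU)\subset\cU$ and $\overline\cU\cap Z\subset\cU$.
\item[(U2)] The set $\cU\cap Z$ is finite. Near each of its points, $\PP^n$ is a local homeomorphism taking $\cU$ to $\hP_0$ and $K_s$ to $K^0_s$. Near $0$ the sets $K_s$ and $K_s^0$ coincide.
\item[(U3)] The set $\cU$ meets finitely many components of $A$, each in a connected set. If $Y$ is $K_s^0$ or $\overline{\cP_{1/s}}$ and $\ell\geq0$, then $\PP^{-\ell}(Y)$ has connected complement, and it is path connected, with or without the point $c$.
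\end{itemize}
The first two follow from the definitions. The third follows by induction on the number of preimages, by lifting paths that end at one of the critical values $v$ and $\infty$. Note here that $c\notin Y$, while $c$ is interior to $\PP^{-\ell}(Y)$ for $\ell\ge1$.

A \emph{$K_s$-marker} of $g=G_{\lambda,a}$ is a continuous injection $\psi:K_s\to\CC$ that is holomorphic in the interior and satisfies \eqref{norm}. Since the fibers of $g$ are the sets $\{w,1/w\}$, injectivity gives
\begin{equation}\label{invol}
\psi(K_s\cap A)\subset\C^*,\qquad\text{and}\qquad \psi\circ\iota=1/\psi\quad\text{if }n\ge1 .
\end{equation}

\subsection{Dynamics near infinity}

Let $q\ge2$. A \emph{marked sequence} consists of maps $g_k=G_{\lambda_k,a_k}$ with $K_{s_k}$-markers $\psi_k$, where $\lambda_k\to\omega$ and $s_k\to\infty$. Apart from finitely many terms, the sequences in the two theorems are marked sequences, with $s_k=m(\lambda_k)/3$. This is our only use of subhorocyclic convergence.

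By Koebe's one-quarter theorem,
\begin{equation}\label{koebe}
\left|\frac{f'(\zeta)}{f(\zeta)}\right|\le\frac4R\qquad\text{for every univalent } f:\D(\zeta,R)\to\C^* .
\end{equation}

\begin{lemma}\label{alternative}
Let $(g_k,\psi_k)$ be a marked sequence. For each $z\in\cP_0^0$ the sequence $\psi_k(z)$ is bounded. Along a subsequence, one of the following holds.
\begin{itemize}
\item[\rm(I)] $a_k\to a\in\C$, so that $g_k\to G_{\omega,a}$ uniformly on $\CC$.
\item[\rm(II)] $a_k\to\infty$, and locally uniformly on $\C^*$ we have $g_k^\ell\to\infty$ for $0<\ell<q$ and $g_k^q\to G_T$ for some $T\in\C$.
\end{itemize}
\end{lemma}

\begin{proof}
On any compact subset of the domain $\cP_0^p\setminus\{x\}$, the functions $f_k=\psi_k-g_k(-1)$ are eventually defined, injective and zero-free. Also $f_k(v)=4/\lambda_k$. By \eqref{koebe} they are locally bounded on this domain. If $z\in\cP^0_0$, then $\PP(z)$ lies in the domain, and
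\[
\psi_k(z)+2+1/\psi_k(z)=\lambda_kf_k(\PP(z)).
\]
This proves the first assertion.

Suppose that $a_k\to\infty$. For $1\le\ell\le q$ we have, locally uniformly on $\C^*$,
\begin{equation}\label{expansion}
g_k^\ell(w)=\lambda_k^{-\ell}\Big(w+\frac1w+(1+\lambda_k+\dots+\lambda_k^{\ell-1})\,a_k\Big)+o(1).
\end{equation}
Indeed, this is clear for $\ell=1$. If it holds for some $\ell<q$, then $g_k^\ell\to\infty$, because $1+\omega+\dots+\omega^{\ell-1}\ne0$. Hence $g_k^{\ell+1}=(g_k^\ell+a_k)/\lambda_k+o(1)$, which is \eqref{expansion} for $\ell+1$.

By the first assertion, $g_k^q(1)=\psi_k(\PP^{q-1}(v))$ is bounded. So the numbers $(1+\dots+\lambda_k^{q-1})a_k$ are bounded, and we let $T$ be a subsequential limit.
\end{proof}

In both cases $g_k^q$ converges locally uniformly on $\C^*$ to a rational map $F$ of degree at least two, namely $G_{\omega,a}^q$ or $G_T$. Let $E$ be the set of points whose $F$-orbit contains a fixed point of $F$. This set is countable and contains $0$ and $\infty$.

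\subsection{Equicontinuity of markers}

\begin{lemma}\label{equi}
In both cases of Lemma \ref{alternative}, the maps $\psi_k$ with $s_k\geq s$ are equicontinuous on $K_s$ for the spherical metric.
\end{lemma}

\begin{proof}
At points of $K_s\cap A$ this follows from \eqref{invol} and \eqref{koebe}.

Suppose that it fails at $z\in K_s\cap Z$. By (U2) there are, along a subsequence, arcs in $K_s$ shrinking to $z$ whose images under $\psi_k$ converge in the Hausdorff metric to a continuum with more than one point. Such a continuum is uncountable. Hence there are points $z_k\to z$ in $K_s$ with $\psi_k(z_k)\to w\notin E$. The $F$-orbit of $w$ stays in $\C^*\setminus E$. So we may replace $z_k$ by $\PP^{qn}(z_k)$ and $w$ by $F^n(w)$, and assume that $z_k\in K_s^0\setminus\{0\}$ and $z_k\to0$.

Then $\zeta_k=\phi(z_k)$ satisfies $\Re\zeta_k\to+\infty$ and $|\Im\zeta_k|\le s$. Let $\phi^{-1}$ be the branch onto the petal containing $z_k$. The map $\psi_k\circ\phi^{-1}$ is univalent, with values in $\C^*$, on the disc about $\zeta_k$ of radius $\min(\Re\zeta_k-1,\,s_k-s)$. This radius tends to $\infty$. Integrating \eqref{koebe} from $\zeta_k$ to $\zeta_k+1$ gives
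\[
\frac{g_k^q(\psi_k(z_k))}{\psi_k(z_k)}=\frac{\psi_k\circ\phi^{-1}(\zeta_k+1)}{\psi_k\circ\phi^{-1}(\zeta_k)}\longrightarrow1 .
\]
Thus $F(w)=w$, which contradicts $w\notin E$.
\end{proof}

By the Arzel\`a--Ascoli theorem, a further subsequence converges uniformly on every $K_s$ to a map $\psi:\cU\to\CC$. We call $\psi$ a \emph{limit map} of type (I) or (II). It is continuous on each $K_s$. By Hurwitz's theorem, on each component of $\cU\cap A$ it is either constant or univalent with values in $\C^*$. Moreover,
\begin{equation}\label{nonconstant}
\psi\text{ is univalent on }\cU\cap B^0 .
\end{equation}
Indeed, $\psi$ is finite on $\cP_0^0$ by Lemma \ref{alternative}, and it tends to $\psi(0)=\infty$ along each $\PP^q$-orbit there, so it is not constant.

\section{Markers in attracting basins}\label{sec:attr}

\begin{prop}\label{existence}
For every $x\in\cA^*$ there is a marked sequence.
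\end{prop}

\begin{proof}
Given $s$, choose a real $L<0$ with $|L|s<\pi/q$, and let $\lambda=\omega e^{L/q}$. It suffices to find a map $G_{\lambda,a}$ with a $K_s$-marker. We first embed $K_s$ in the attracting basin of $Q(w)=\lambda w+w^2=(w-c')^2+v'$, and then move the critical value $\infty$ of $Q$ to the image of $x$.

\emph{The embedding.} The inverse Koenigs coordinate gives a univalent map $u:\D\to\C$ with $u(0)=0$, $u(\lambda)=v'$ and $Q(u(w))=u(\lambda w)$; see \cite[\S8]{mil06}. Put $h(0)=0$ and
\[
h=u\big(e^{L\phi+2\pi ij/q}\big)\quad\text{on }K_s^0\cap B^j .
\]
This is a continuous injection of $K^0_s$, holomorphic in the interior, with $h\circ\PP=Q\circ h$ and $h(v)=v'$.

Suppose that $h$ has been extended to $Y=\PP^{-\ell}(K_s^0)$ with these properties. Since the compact set $Y$ has connected complement, the zero-free function $(h(z)-v')/(z-v)$ has a continuous square root $\beta$ on $Y$, and we may take $\beta(0)=\lambda/\omega$. The map $c'+(z-c)\beta(\PP(z))$ is an injective lift of $h\circ\PP$ through $Q$, defined on $\PP^{-1}(Y)$. It agrees with $h$ at $0$, hence on the connected set $Y\setminus\{c\}$, and hence on $Y$. After $n$ such steps, $h$ is defined on $K_s$.

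Let $\Delta=u(\D(0,e^{L/s}))$ and $D=Q^{-n}(\Delta)$. As $v'\in\Delta$ and $Q(\overline\Delta)\subset\Delta$, the set $D$ is an analytic Jordan domain with $Q(\overline D)\subset D$. It contains $v'$ and $h(x)$, and $h(K_s)\subset\overline D$.

We claim that $h(x)\notin Q(\overline D)$. For $n=0$ this holds because $\Re\phi(x)\le1/q$. Suppose that it fails for some $n\ge1$, and let $z=\PP^{n-1}(x)$. Then $h(z)\in\overline\Delta$ and $h(\PP(z))\in Q(\overline\Delta)$. The formula for $h$ shows that $\PP(z)=\PP(z')$ for some $z'\in K^0_s$. Since $Q$ is injective on $\overline\Delta$, we get $z=z'\in\hP_0$. This contradicts the minimality of $n$.

\emph{The surgery.} Choose a diffeomorphism $\theta$ of $\CC$ that is the identity near $Q(\overline D)\cup\{v'\}$ and sends $\infty$ to $h(x)$. By the measurable Riemann mapping theorem, $\theta\circ Q=R\circ\eta_0$, where $\eta_0$ is a quasiconformal homeomorphism, conformal near $\overline D$, and $R$ is a quadratic rational map with critical values $v'$ and $h(x)$.

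Let $\chi$ be a conformal map from the exterior of $D$ onto the exterior of $\eta_0(D)$. Let $C$ be a smooth closed collar of $\partial D$ outside $D$, so thin that $R(\chi(C))\subset D$. Interpolating in $C$, we obtain a quasiconformal homeomorphism $\eta$ equal to $\eta_0$ on $\overline D$ and to $\chi$ outside $D\cup C$.

The map $f=R\circ\eta$ equals $Q$ on $\overline D$, is holomorphic off $C$, and sends $D\cup C$ into $D$. So each orbit meets $C$ at most once. Pull back the standard conformal structure of $D$ by the iterates of $f$, and keep the standard structure at points that never reach $D$. The result is invariant and has bounded dilatation. Let $\xi$ integrate it. Then $\xi$ is conformal on $D$, and $\xi\circ f\circ\xi^{-1}$ is a quadratic rational map with critical values $\xi(h(v))$ and $\xi(h(x))$. For a suitable normalization of $\xi$ it has the form $G_{\lambda,a}$, and $\xi\circ h$ is a $K_s$-marker.
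\end{proof}

\section{Dynamical markings of parabolic maps}\label{sec:par}

In this section $q\ge1$ and $g=G_{\omega,a}$. We use the following classical facts.

\begin{itemize}
\item[(F1)] \emph{Fatou coordinates} (\cite[\S10]{mil06}, \cite{be}). Suppose that a rational map has the form $z+\alpha z^{q+1}+\cdots$ in a local coordinate, with $\alpha\ne0$. The basin of each attracting direction carries a Fatou coordinate $\varphi$. It has a univalent inverse branch on $\Sigma=\{|\zeta|>R,\ |\arg\zeta|<3\pi/4\}$ for large $R$, with $\varphi^{-1}(\zeta)^q\sim-1/(q\alpha\zeta)$. Every orbit in that basin eventually stays in $\varphi^{-1}(\Sigma)$. Also, every cycle of attracting directions of a rational map attracts an infinite critical orbit.
\item[(F2)] \emph{The Snail Lemma} \cite[Lemma 16.2]{mil06}. Let $b$ be holomorphic near a fixed point. Suppose that a path $\delta:[0,\infty)\to\CC$ avoids the fixed point, converges to it, and satisfies $b(\delta(t))=\delta(t+1)$. Then the eigenvalue lies in $\D\cup\{1\}$.
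\item[(F3)] \emph{Area.} If all critical orbits of a rational map converge to one parabolic fixed point, then its basin has full measure. (The basin is the whole Fatou set \cite[\S16]{mil06}, and the Julia set has Hausdorff dimension less than two \cite{urb}.)
\end{itemize}

\subsection{Recognizing a marker}

\begin{lemma}\label{recognize}
Suppose that $\psi:\cU\to\CC$ satisfies \eqref{norm}, is continuous on each $K_s$, and is holomorphic and injective on $\cU\cap A$. Then the parameter $\sigma$ of $g$ lies in $\cR^\omega\setminus\cD^\omega$, and $\psi$ is a marker.
\end{lemma}

\begin{proof}
By continuity on the sets $K_s$, every orbit in $\psi(\cU)$ tends to $\infty$. So $\sigma\in\cR^\omega$. Orbits in $\psi(\cU\cap A)$ are infinite by injectivity, so they lie in the parabolic basin, whereas orbits in $\psi(\cU\cap Z)$ land on $\infty$. The connected sets $\psi(\cP^j_0)$ belong to a single cycle of attracting directions, and every infinite critical orbit enters them. By (F1) there is no other cycle, so $\sigma\notin\cD^\omega$.

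\emph{Continuity.} Let $\varphi$ be a Fatou coordinate of $g^q$ for the direction of $\psi(\cP^j_0)$. The map $\varphi\circ\psi\circ\phi^{-1}$ commutes with $\zeta\mapsto\zeta+1$, so it extends to an entire function. It is injective, because points with equal $\varphi$-values are identified by an iterate of $g^q$. Hence it is a translation, which we may take to be the identity. By (F1) and the identity theorem, $\psi=\varphi^{-1}\circ\phi$ on $\cP_0^j$ near $0$.

This formula extends $\psi$ from the petals to the $q$ wider sectors $\phi^{-1}(\Sigma)$, and (F1) gives
\begin{equation}\label{asymptotic}
z\,\psi(z)\to\kappa\in\C^*\qquad\text{as $z\to0$ in these sectors.}
\end{equation}
The constant $\kappa$ is the same in each sector, since $\psi\circ\PP=g\circ\psi$. The formula also shows that, for every $t$, each orbit in the basin of $g$ enters $\psi(\cP_t)$.

By \eqref{asymptotic}, $\psi$ is continuous on $\hP_0$. Let $z\in\cU\cap Z$. The cluster set of $\psi$ at $z$ along each of the $q$ petals given by (U2) is connected and lies in the finite set $g^{-n}(\infty)$. It contains $\psi(z)$, by continuity on $K_s$. So $\psi$ is continuous on $\cU$.

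\emph{Injectivity.} Only pairs of points of $Z$ remain to be considered, so let $n\ge1$. The identity $\psi\circ\iota=1/\psi$ holds on $\cU\cap A$ by injectivity, and on $\cU$ by continuity. In particular $\psi(-\omega)=0$. Hence, for $z\in\cU\cap Z$, the orbit of $\psi(z)$ first reaches $\infty$ exactly when that of $z$ first reaches $0$.

If two distinct points of $\cU\cap Z$ have the same image, then after iterating we may assume that they are $z$ and $\iota(z)$. Thus $\psi(z)=\pm1$, and $\psi(\PP(z))$ equals $\psi(v)$ or $\psi(x)$. This is impossible: $\psi(\PP(z))$ reaches $\infty$ within $n-1$ steps, while $\psi(v)$ and $\psi(x)$ do not.

\emph{Continuity of the inverse.} Let $\psi(z_k)\to\psi(z)$ and $z_k\to z'\in\overline\cU$. If $z\in A$, then $z'=z$, because $\psi$ is injective and is open near $z$. If $z\in Z$, then (U1) gives $\psi(\PP(z'))=\psi(\PP(z))$. So $z'\in\overline\cU\cap Z\subset\cU$, and $z'=z$ by continuity and injectivity.
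\end{proof}

Every marker of $g$ satisfies the hypotheses of Lemma \ref{recognize}. So \eqref{asymptotic} and the remarks after it hold for all markers.

\subsection{Uniqueness}

\begin{lemma}\label{extension}
If $\psi$ is a marker of $g$, then $\psi|_{X_s}$ extends to a quasiconformal homeomorphism of $\CC$.
\end{lemma}

\begin{proof}
We begin with a small flower. By \eqref{asymptotic}, the function $e(z)=\kappa/\psi(z)-z$ is $o(|z|)$ in the wide sectors. For a fixed $\varepsilon>0$, these sectors contain $\D(z,2\varepsilon|z|)$ whenever $z\in\cP_0$ is close to $0$. It follows that $e$ is $\frac14$-Lipschitz on $\overline{\cP_t}$ for large $t$. Indeed, for $|z'|\le|z|$, use Cauchy's estimate if $|z-z'|<\varepsilon|z|$, and the triangle inequality otherwise.

Extending its real and imaginary parts separately, we extend $e$ to a $\frac12$-Lipschitz function on $\C$. Then $z+e(z)$ is an orientation-preserving bi-Lipschitz homeomorphism of $\C$. So $\kappa/(z+e(z))$ is a quasiconformal extension of $\psi|_{\overline{\cP_t}}$.

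Take $t=1/s+N/q$ with $N$ a large integer, and consider the chain
\[
\overline{\cP_t}\subset\overline{\cP_{t-1/q}}\subset\dots\subset\overline{\cP_{1/s}}\subset\PP^{-1}(\overline{\cP_{1/s}})\subset\dots\subset X_s .
\]
Let $Y\subset Y'$ be consecutive terms, so that $\PP(Y')=Y$. Suppose that $H$ is a quasiconformal extension of $\psi|_Y$. The complement of $H(Y)$ is connected. It contains $g(-1)$ by (U1), and it contains $g(1)$ unless $v\in Y$. After composing $H$ with a diffeomorphism supported in this complement, we may assume that $H(\infty)=g(-1)$ and $H(v)=g(1)$.

Now $H$ matches the critical values of $\PP$ with those of $g$. It therefore lifts to a quasiconformal homeomorphism $H'$ with $g\circ H'=H\circ\PP$ and $H'(0)=\infty$. On the connected set $Y'\setminus\{c\}$, both $H'$ and $\psi$ are lifts of $\psi\circ\PP$, which omits the critical values of $g$ there. They agree at $0$, so $H'$ extends $\psi|_{Y'}$. The lemma follows by induction along the chain.
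\end{proof}

\begin{prop}\label{unique}
If $g=G_{\omega,a}$ and $\tilde g=G_{\omega,\tilde a}$ have markers $\psi$ and $\tilde\psi$ for the same $x$, then $a=\tilde a$.
\end{prop}

\begin{proof}
Lemma \ref{extension} gives a quasiconformal homeomorphism $\Theta_0$ with $\Theta_0\circ\psi=\tilde\psi$ on $X_s$. Any $\Theta_\ell$ with this property sends $g(\pm1)$ to $\tilde g(\pm1)$. So it has a lift $\Theta_{\ell+1}$ that fixes $\infty$, $1$ and $-1$ and satisfies
\[
\tilde g\circ\Theta_{\ell+1}=\Theta_\ell\circ g .
\]
Uniqueness of lifts on $X_s\setminus\{c\}$ gives $\Theta_{\ell+1}\circ\psi=\tilde\psi$ on $X_s$, so the process continues.

All the $\Theta_\ell$ have the same maximal dilatation, and $\Theta_\ell$ is conformal on $g^{-\ell}(\psi(\cP_{1/s}))$. These sets increase to the parabolic basin. By (F3), the Beltrami coefficients of the $\Theta_\ell$ tend to zero almost everywhere. Hence $\Theta_\ell\to\mathrm{id}$ uniformly \cite{lv}, and $\tilde g=g$.
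\end{proof}

\subsection{The critical value sector}

\begin{prop}\label{obstruction}
If $q\ge2$ and $g=G_{\omega,a}$ is marked by $x$, then $x\notin S^p$.
\end{prop}

\begin{proof}
Suppose that $x\in S^p$, and let $\psi$ be the marker. A path in $K_s$ from $x$ to $0$ stays in $S^p$ until it reaches $0$. By (U2) it first enters the half-strip $K^0_s\cap B^p$, which contains $v$. So some arc $\gamma\subset K_s\setminus\{0\}$ joins $x$ to $v$. The complement of $\psi(\gamma)$ is simply connected, contains $\infty$, and contains no critical value. On it $g$ has an inverse branch $b$ fixing $\infty$, with eigenvalue $\bar\omega$.

The open set $W=\CC\setminus\psi(X_s)$ is connected by Lemma \ref{extension}. Since $\psi(X_s)$ is forward invariant, $b(W)\subset W$, and the iterates of $b$ form a normal family on $W$. The repelling petals at $\infty$ contain infinitely many points of the Julia set, and $\psi(X_s)$ contains only finitely many. Hence $W$ meets a repelling petal, and so $b^\ell\to\infty$ locally uniformly on all of $W$.

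Join a point $w\in W$ to $b(w)$ by a path in $W$. Its successive images under $b$ form a path as in (F2). Thus $\bar\omega=1$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Let $q\ge2$. We identify the limit maps of each type.

\begin{lemma}[Bounded limits]\label{typeI}
A limit map $\psi$ of type {\rm(I)} is a marker of $g=G_{\omega,a}$, and the parameter of $g$ lies in $\cR^\omega\setminus\cD^\omega$. Moreover, $x\notin S^p$.
\end{lemma}

\begin{proof}
The relations \eqref{norm} pass to the limit. Every component of $\cU\cap A$ eventually maps into $\cU\cap B^0$, so by \eqref{nonconstant} the map $\psi$ is constant on none of them. By Hurwitz's theorem it is injective on $\cU\cap A$. Now apply Lemma \ref{recognize} and Proposition \ref{obstruction}.
\end{proof}

\begin{lemma}[Limits at infinity]\label{typeII}
If $\psi$ is a limit map of type {\rm(II)}, then $x\in S^p$, and $G_T$ has a marker rel $\PP_1$ for the point $y=h_1(\PP^{q-1}(x))$.
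\end{lemma}

\begin{proof}
Passing to the limit in $\psi_k\circ\PP^\ell=g_k^\ell\circ\psi_k$, we find that whenever $\psi(z)\in\C^*$,
\begin{equation}\label{limitdyn}
\psi(\PP^\ell(z))=\infty\quad(0<\ell<q),\qquad \psi(\PP^q(z))=G_T(\psi(z)).
\end{equation}
From \eqref{invol} we get $\psi\circ\iota=1/\psi$ if $n\geq1$. If $n=0$, then $\cU$ does not meet $\iota(S^j)$ for $j\neq0$, and the statements below about these sets are vacuous.

\emph{The map $\psi$ collapses everything outside $B^0$.} Let $j\ne0$. By \eqref{nonconstant} and \eqref{limitdyn}, $\psi=\infty$ on an open part of $\cU\cap B^j$, and hence on all of it. So $\psi=0$ on $\cU\cap\iota(B^j)$.

If $\psi(z)\notin E$, then \eqref{limitdyn} shows that $\psi$ never vanishes on the orbit of $z$. But the orbit of every non-periodic component $B$ of $A$ passes through some $\iota(B^j)$ with $j\ne0$. So $\psi(\cU\cap B)$ lies in the countable set $E$, and $\psi$ is constant on $\cU\cap B$.

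Consequently $\psi$ takes only finitely many values on $\cU\setminus B^0$. A path in $K_s$ from a point $z\notin\overline{B^0}$ to $B^0$ passes through $r(z)$ before it enters $B^0$, and $\psi$ is continuous along it. Therefore
\begin{equation}\label{collapse}
r(\cU)\subset\cU\qquad\text{and}\qquad\psi=\psi\circ r .
\end{equation}
In particular, for $j\ne0$ we have $\psi=\infty$ on $\cU\cap S^j$ and $\psi=0$ on $\cU\cap\iota(S^j)$.

\emph{The position of $x$.} Since $\psi_k(\PP^\ell(x))=g_k^{\ell+1}(-1)$, we have
\[
\psi(\PP^\ell(x))=\infty\quad(0\le\ell<q-1),\qquad\psi(\PP^{q-1}(x))=G_T(-1)\ne\infty .
\]
So $\PP^{q-1}(x)\in S^0$, and none of the earlier iterates lies in a set $\iota(S^j)$ with $j\ne0$. For such $j$ we have $\PP^{-1}(S^{j+p})=S^j\cup\iota(S^j)$. Going backwards along the orbit gives $\PP^{q-1-\ell}(x)\in S^{-\ell p}$ for $0\le\ell\le q-1$. Thus $x\in S^p$.

\emph{The marker.} The homeomorphism $\PP^{q-1}:S^p\to S^0$ takes $B^p$ to $B^0$ and $\cP^p_{1/q}$ to $\cP_1^0$, and $h_1(\PP^{q-1}(v))=-1/4$. As $x\in\cA^*$, it follows that $y\in\cA_1^*$. Let $n_1$ and $\cU_1$ be the integer and the domain that $y$ determines for $\PP_1$.

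We check that $qn_1\le n$, and we may assume that $n_1\geq1$. Join $x$ to $v$ by a path in $\cU$. Its image under $\PP^{q-1}$ ends in $B^0$, so it contains $x'=r(\PP^{q-1}(x))$. Hence $\PP^{q(n_1-1)}(x')$ lies in $\PP^{qn_1-1}(\cU)$. By the minimality of $n_1$, this point is not in $\hP_0$. So $qn_1-1<n$, as required.

Let $h_1^{-1}:\cA_1\to\overline{B^0}\cap\cA$ be the inverse of the homeomorphism $h_1$. Because $qn_1\le n$, it maps $\cU_1$ into $\cU$, and it maps the set $K_s$ of $\PP_1$ into the set $K_s$ of $\PP$. Thus $\tilde\psi=\psi\circ h_1^{-1}$ is defined on $\cU_1$ and continuous on each of these compact sets. By \eqref{nonconstant} it is univalent on $\cU_1\cap A_1$. The equation $\tilde\psi\circ\PP_1=G_T\circ\tilde\psi$ holds there by \eqref{limitdyn}, and on the rest of $\cU_1$ by continuity. Finally, $\tilde\psi(0)=\infty$ and, using \eqref{collapse},
\[
\tilde\psi(-1/4)=\lim g_k^q(1)=G_T(1),\qquad \tilde\psi(y)=\psi(x')=\psi(\PP^{q-1}(x))=G_T(-1).
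\]
Lemma \ref{recognize}, applied to $\PP_1$, shows that $1-T^2\in\cR^1$ and that $\tilde\psi$ is a marker.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $x\notin S^p$. Every marked sequence has a limit map, which by Lemma \ref{typeII} must be of type (I). Proposition \ref{existence} and Lemma \ref{typeI} therefore give a map $G_{\omega,a}$ marked by $x$, with parameter $\sigma\in\cR^\omega\setminus\cD^\omega$. By Proposition \ref{unique}, $x$ determines $a$, and hence $\sigma$.

The same argument applies to any subsequence of the given $x$-horizontal sequence, and produces a further subsequence with $a_k\to a$. So $a_k\to a$, and $\sigma_k\to\sigma$ by \eqref{normalform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $x\in S^p$. By Lemma \ref{typeI}, no subsequence of $(a_k)$ is bounded. Thus $\sigma_k\to\infty$, and $g_k\to\infty$ locally uniformly on $\C^*$. By Lemma \ref{typeII}, every subsequence has a further subsequence along which $g_k^q\to G_T$, where $G_T$ has a marker $\tilde\psi$ for $y=h_1(\PP^{q-1}(x))$. By Proposition \ref{unique}, applied to $\PP_1$, the point $y$ determines $T$. So the whole sequence $g_k^q$ converges to $G_T$.

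It remains to prove the two particular statements. We use Milnor's criterion \cite[Lemma 8.2]{mil93}: the Julia set of $G_T$ is disconnected exactly when $T\neq0$ and both critical points lie in the parabolic basin.

If $x\in B^p$, then both critical values lie in the connected set $\tilde\psi(\cU_1\cap A_1)$, and so in one invariant component of the basin. The preimage of that component is connected, so it is the component itself, and it contains $\pm1$. Also $T\ne0$, since $\infty$ is not degenerate. Hence $\sigma\in\C\setminus M^1$.

The open set $\C\setminus M^1$ is the whole interior of $\cR^1$. Indeed, every other point of $\cR^1$ has $T=0$ or $G_T^\ell(\pm1)=0$ for some $\ell$. There are only countably many such points, whereas $M^1$ is a continuum with more than one point \cite[\S4]{mil00}.

If $x\notin B^p$, then $y$ is a nonzero iterated preimage of $0$. So the finite point $G_T(-1)=\tilde\psi(y)$ is an iterated preimage of $\infty$. Hence $G_T^\ell(-1)=0$ for some $\ell\geq1$, and $\sigma\in\cR^1\cap M^1$ by the same criterion.
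\end{proof}

\begin{thebibliography}{99}

\bibitem{be} X. Buff and A. L. Epstein, \emph{A parabolic Pommerenke--Levin--Yoccoz inequality}, Fund. Math. 172 (2002), 249--289.

\bibitem{ct} G. Cui and Tan Lei, \emph{Hyperbolic-parabolic deformations of rational maps}, arXiv:1501.01385.

\bibitem{dh} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) 18 (1985), 287--343.

\bibitem{eps00} A. L. Epstein, \emph{Bounded hyperbolic components of quadratic rational maps}, Ergodic Theory Dynam. Systems 20 (2000), 727--748.

\bibitem{gold90} L. R. Goldberg and L. Keen, \emph{The mapping class group of a generic quadratic rational map and automorphisms of the 2-shift}, Invent. Math. 101 (1990), 335--372.

\bibitem{ht} P. Ha\"issinsky and Tan Lei, \emph{Convergence of pinching deformations and matings of geometrically finite polynomials}, Fund. Math. 181 (2004), 143--188.

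\bibitem{lv} O. Lehto and K. I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.

\bibitem{mc00} C. T. McMullen, \emph{Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps}, Comment. Math. Helv. 75 (2000), 535--593.

\bibitem{mil93} J. Milnor, \emph{Geometry and dynamics of quadratic rational maps}, Experiment. Math. 2 (1993), 37--83.

\bibitem{mil00} J. Milnor, \emph{On rational maps with two critical points}, Experiment. Math. 9 (2000), 481--522.

\bibitem{mil06} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{pet99} C. L. Petersen, \emph{No elliptic limits for quadratic maps}, Ergodic Theory Dynam. Systems 19 (1999), 127--141.

\bibitem{pz} C. L. Petersen and S. Zakeri, \emph{Buff forms and invariant curves of near-parabolic maps}, arXiv:2412.17125.

\bibitem{rees90} M. Rees, \emph{Components of degree two hyperbolic rational maps}, Invent. Math. 100 (1990), 357--382.

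\bibitem{shi} M. Shishikura, \emph{On the quasiconformal surgery of rational functions}, Ann. Sci. \'Ecole Norm. Sup. (4) 20 (1987), 1--29.

\bibitem{tan} Tan Lei, \emph{On pinching deformations of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 353--370.

\bibitem{u10} E. Uhre, \emph{A model for the parabolic slices $\mathrm{Per}_1(e^{2\pi ip/q})$ in moduli space of quadratic rational maps}, arXiv:1001.4652.

\bibitem{u17} E. Uhre, \emph{Limits of quadratic rational maps: The Cantor locus}, arXiv:1707.03798.

\bibitem{urb} M. Urba\'nski, \emph{Rational functions with no recurrent critical points}, Ergodic Theory Dynam. Systems 14 (1994), 391--414.

\bibitem{wang} X. Wang, \emph{Continuity of Julia sets and invariant rays}, arXiv:2602.20588.

\end{thebibliography}

\end{document}
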